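\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\MinRes}{MinResLoc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PB}{\mathbb{P}^1_{\rm Berk}}
\newcommand{\HB}{\mathbb{H}_{\rm Berk}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vv}{\vec{v}}

\begin{document}

\title[The Minimal Resultant Locus: a Short Proof]
{A Short Proof of Rumely's Theorem on the Minimal Resultant Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a rational function of degree $d\ge 2$ over a complete,
algebraically closed nonarchimedean field. We give a short proof of Rumely's
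theorem describing the function $\ordRes_\varphi$ on the Berkovich line and
the set where it is minimal. The proof rests on one identity: up to constants,
$\ordRes_\varphi$ is the larger of two sums of Busemann functions, one taken
over the $d+1$ fixed points of $\varphi$, the other over the $d-1$ remaining
preimages of any one fixed point. We also determine, for each $d$, the best
constant in Rumely's bound for the distance from the Gauss point to the points
of the minimal resultant locus.
\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field, complete for a nontrivial
nonarchimedean absolute value $|\cdot|$. Its valuation ring is $\cO$, and
$\ord(\cdot)=-\log|\cdot|$. There is no restriction on the characteristic or
the residue characteristic.

Fix $\varphi(z)\in K(z)$ of degree $d\ge 2$. Write $\varphi=f/g$, where
$f,g\in\cO[z]$ are coprime in $K[z]$ and some coefficient of $f$ or $g$ is a
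unit, and let $F,G$ be their homogenizations in degree $d$. The resultant
$\Res(F,G)$ is the determinant of the Sylvester matrix, whose $2d$ rows list
the coefficients of $z^{2d-1},\ldots,z,1$ in the polynomials $z^if$ and $z^ig$,
$0\le i<d$. Put
\[
R \ = \ \ordRes(\varphi) \ := \ \ord(\Res(F,G)) \ \ge \ 0 .
\]
This number vanishes exactly when $\varphi$ has good reduction. For
$\gamma\in\GL_2(K)$, the conjugate
$\varphi^\gamma=\gamma^{-1}\circ\varphi\circ\gamma$ is represented by
$(F^\gamma,G^\gamma)=\Adj(\gamma)\circ(F,G)\circ\gamma$, a pair with resultant
$\det(\gamma)^{d^2+d}\Res(F,G)$ (see \cite{Sil}, Exercise 2.7). As the
resultant is homogeneous of degree $2d$,
\begin{equation}\label{Transform}
\ordRes(\varphi^\gamma) \ = \ R-(d^2+d)\log|\det\gamma|
      +2d\log\|(F^\gamma,G^\gamma)\| ,
\end{equation}
where $\|\cdot\|$ denotes the largest absolute value of a coefficient.

\smallskip
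We need only the basic description of the Berkovich line $\PB$ (see
\cite{BR}, Chapters 1 and 2, and \S4.1). It is a tree; the path between two
points is written $[x,y]$, and the \emph{directions} at $x$ are the components
of $\PB\setminus\{x\}$. The points of type I are those of $\PP^1(K)$. A closed
disc $D(b,r)$ with $r>0$ gives a point $\zeta_{D(b,r)}$, of type II if
$r\in|K^\times|$ and of type III otherwise. The remaining points are of type
IV. There is one direction at a point of type I or IV, and there are two at a
point of type III. The set $\HB=\PB\setminus\PP^1(K)$ carries the logarithmic
path distance $\rho$, and the type I points are infinitely far away. The
\emph{strong topology}, the only one we use, is generated by the $\rho$-balls
and the directions. In it, paths are compact and type II points are dense. The
group $\GL_2(K)$ acts by homeomorphisms which preserve types and $\rho$. It is
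transitive on type II points, and the Gauss point $\zeta_G=\zeta_{D(0,1)}$ has
stabilizer $K^\times\GL_2(\cO)$.

Each $\zeta\in\HB$ is a multiplicative ultrametric norm $|\cdot|_\zeta$ on
$K[z]$, and has a radius $r(\zeta)>0$. For $\zeta=\zeta_{D(b,r)}$ these are
\[
\Big|\sum c_k(z-b)^k\Big|_\zeta=\max_k|c_k|\,r^k, \qquad r(\zeta)=r .
\]
For any $\zeta\in\HB$, the function $\log r(\cdot)$ increases at unit rate
along $[\zeta,\infty]$. If $\alpha\in K$ and $\zeta\vee\alpha$ is the point
where $[\zeta,\infty]$ first meets $[\alpha,\infty]$, then
$|z-\alpha|_\zeta=r(\zeta\vee\alpha)$.

\smallskip
By (\ref{Transform}), conjugating by an element of $K^\times\GL_2(\cO)$ leaves
$\ordRes$ unchanged. Rumely (\cite{Ru1}) used this to define a function on
type II points,
\[
\ordRes_\varphi(\gamma(\zeta_G)) \ := \ \ordRes(\varphi^\gamma),
\]
and proved the following theorem about it. We write $\Fix$ for the list of the
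$d+1$ fixed points of $\varphi$ in $\PP^1(K)$, and $\varphi^{-1}(a)$ for the
list of the $d$ preimages of $a\in\PP^1(K)$, both with multiplicities. The
tree they span is $\Gamma_{\Fix,\varphi^{-1}(a)}$.

\begin{theorem}[Rumely]\label{MainThm}
Let $\varphi(z)\in K(z)$ have degree $d\ge2$.

$(A)$ The function $\ordRes_\varphi$ has a unique extension
$\PB\to[0,\infty]$ which is continuous for the strong topology. The extension
is finite on $\HB$ and infinite on $\PP^1(K)$.

$(B)$ Along every path it is convex and piecewise affine with respect to
$\rho$.

$(C)$ It attains a minimum. The set $\MinRes(\varphi)$ where it does so lies
in $\Gamma_{\Fix,\varphi^{-1}(a)}$ for every $a\in\PP^1(K)$, and in particular
in the tree spanned by the fixed points and poles of $\varphi$.

$(D)$ For even $d$, $\MinRes(\varphi)$ is one point, of type {\rm II}. For odd
$d$, it is either a type {\rm II} point or a segment whose endpoints are of
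type {\rm II}.

$(E)$ Each $\zeta\in\MinRes(\varphi)$ satisfies
$\rho(\zeta_G,\zeta)\le\frac{2}{d-1}\ordRes(\varphi)$.

$(F)$ If the minimum is $0$, that is, if $\varphi$ has potential good
reduction, then $\MinRes(\varphi)$ is one point.
\end{theorem}

This is (\cite{Ru1}, Theorem 0.1), together with (\cite{Ru1}, Proposition
3.5). The original proof studies the coefficients of the conjugates of
$\varphi$ one path and one direction at a time. Okuyama (\cite{Ok1}) later
found a global formula for $\ordRes_\varphi$, in terms of the action of
$\varphi$ on $\HB$ and its local degrees there. He obtained convexity by
differentiating that formula, and the shape of $\MinRes(\varphi)$ from
Laplacians on finite trees and the crucial measure of (\cite{Ru2}).

Our proof uses a different formula, in which $\varphi$ enters only through
$2d$ points of $\PP^1(K)$ and two constants. For $\alpha\in\PP^1(K)$, let
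$B_\alpha$ be a Busemann function: a function on $\HB$ which decreases at unit
rate as one moves towards $\alpha$. Choose a fixed point $a$, and let $\Lambda$
be the list $\varphi^{-1}(a)$ with one copy of $a$ deleted. We show that there
are constants $C,C'$ with
\begin{equation}\label{TwoSums}
\ordRes_\varphi \ = \ d\cdot\max\Big(C+\sum_{\alpha\in\Fix}B_\alpha\,,\ \
        C'+\sum_{\alpha\in\Lambda}B_\alpha\Big) \qquad\text{on }\HB .
\end{equation}
Continuity and convexity are visible in (\ref{TwoSums}), and the shape of
$\MinRes(\varphi)$ comes from the fact that at most two directions can each
contain half of a list.

\smallskip
Rumely remarked that the radius in (E) was probably not optimal (\cite{Ru1},
\S3), and Okuyama gave a refinement (\cite{Ok1}, Theorem 5). Our second result
identifies the best constant. It is not needed for Theorem \ref{MainThm}.

\begin{theorem}\label{SharpThm}
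Put $e=\lfloor d/2\rfloor$. Each $\zeta\in\MinRes(\varphi)$ satisfies
\[
\rho(\zeta_G,\zeta) \ \le \ \frac{\ordRes(\varphi)}{e(e+1)} .
\]
For every $K$ and every $d\ge2$, equality holds for some $\varphi$ and some
$\zeta\neq\zeta_G$ in $\MinRes(\varphi)$.
\end{theorem}

Section \ref{ProofSection} contains the proofs. Section \ref{ExampleSection}
gives the extremal examples, and Section \ref{DiscussionSection} compares the
argument with earlier ones and records what it takes from them.

\section{Proof of the Main Theorems}\label{ProofSection}

For $\zeta\in\HB$ and $\alpha\in K$, define
\[
B_\alpha(\zeta)=2\log|z-\alpha|_\zeta-\log r(\zeta), \qquad
B_\infty(\zeta)=-\log r(\zeta).
\]
If $S$ is a finite list of points of $\PP^1(K)$, put
$B_S=\sum_{\alpha\in S}B_\alpha$, and let $\#S(\vv)$ be the number of members
of $S$ lying in a direction $\vv$.

\begin{lemma}\label{BusemannLemma}
The function $B_S$ is Lipschitz on $\HB$, and is convex and piecewise affine
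along every path. At each point of $\HB$, its slope in a direction $\vv$ is
\begin{equation}\label{Slope}
\#S-2\cdot\#S(\vv).
\end{equation}
For each $\gamma\in\GL_2(K)$, the difference $B_{\gamma(S)}\circ\gamma-B_S$ is
constant.
\end{lemma}

\begin{proof}
It is enough to treat a single point $\alpha$. We claim that $B_\alpha$
decreases at unit rate along each path $[\zeta,\alpha]$. This is clear for
$\alpha=\infty$. For $\alpha\in K$, the path first rises to $\zeta\vee\alpha$,
with $|z-\alpha|$ constant and $\log r$ increasing at unit rate. It then
descends along $[\alpha,\infty]$, where $|z-\alpha|=r$ and $B_\alpha=\log r$.
This proves the claim.

Thus, on any path, $B_\alpha$ has slope $-1$ up to the point nearest $\alpha$
and slope $+1$ afterwards, which gives all but the last assertion. Any two
paths to $\alpha$ eventually merge, so the claim determines $B_\alpha$ up to an
additive constant. The last assertion follows, since $\gamma$ is an isometry.
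\end{proof}

Next we evaluate $\ordRes_\varphi$ at a type II point $\zeta=\zeta_{D(b,r)}$.
We have $\zeta=\gamma(\zeta_G)$ for $\gamma(z)=cz+b$ with $|c|=r$. The
dehomogenizations of $F^\gamma$ and $G^\gamma$ are $(f-bg)(cz+b)$ and
$c\cdot g(cz+b)$, so (\ref{Transform}) reads
\begin{equation}\label{Disc}
\ordRes_\varphi(\zeta) \ = \ R-(d^2+d)\log r
   +2d\log\max\big(|f-bg|_\zeta,\ r|g|_\zeta\big).
\end{equation}
The main step is to remove the center $b$ from this expression.

\begin{proposition}\label{FormulaProp}
The function $\ordRes_\varphi$ extends continuously to $\HB$, where it is given
by
\begin{equation}\label{Closed}
\ordRes_\varphi(\zeta) \ = \ R-(d^2+d)\log r(\zeta)
   +2d\log\max\big(|f-zg|_\zeta,\ r(\zeta)|g|_\zeta\big).
\end{equation}
For each $a\in\PP^1(K)$ there are real constants $C,C'$ such that on $\HB$
\begin{equation}\label{MaxFormula}
\ordRes_\varphi \ = \ d\cdot\max\big(C+B_{\Fix},\ \
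      C'+B_{\varphi^{-1}(a)}-B_a\big).
\end{equation}
In particular, when $a$ is a fixed point, $(\ref{TwoSums})$ holds.
\end{proposition}

\begin{proof}
In (\ref{Disc}), the polynomials $f-bg$ and $f-zg$ differ by $(z-b)g$, whose
norm is $r|g|_\zeta$. By the ultrametric inequality, replacing one by the other
does not change the maximum. Hence (\ref{Closed}) holds at type II points.

Suppose $0\ne p\in K[z]$ has degree at most $n$, and let $S$ consist of its
roots and $n-\deg(p)$ copies of $\infty$. Factoring $p$ gives
\[
2\log|p|_\zeta-n\log r(\zeta) \ = \ B_S(\zeta)+\text{constant}.
\]
For $(p,n)=(f-zg,\,d+1)$ the list $S$ is $\Fix$, and for $(p,n)=(g,d)$ it is
$\varphi^{-1}(\infty)$. Since $\log r=-B_\infty$, the right side of
(\ref{Closed}) agrees on all of $\HB$, term by term, with the right side of
(\ref{MaxFormula}) for $a=\infty$ and suitable $C,C'$. By Lemma
\ref{BusemannLemma} it is continuous, so it provides the extension.

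For $\gamma\in\GL_2(K)$, the identity
\begin{equation}\label{Equivariance}
\ordRes_\varphi\circ\,\gamma \ = \ \ordRes_{\varphi^\gamma}
\end{equation}
holds at type II points by definition, hence on $\HB$. Given $a$, choose
$\gamma$ with $\gamma(\infty)=a$. It carries the fixed points and the poles of
$\varphi^\gamma$ to $\Fix$ and $\varphi^{-1}(a)$. So (\ref{MaxFormula}) for
$(\varphi,a)$ follows from (\ref{MaxFormula}) for $(\varphi^\gamma,\infty)$ and
the last assertion of Lemma \ref{BusemannLemma}.
\end{proof}

The only other ingredient is an estimate which Rumely used in proving
(\cite{Ru1}, Proposition 1.8). We include its proof.

\begin{lemma}\label{GrowthLemma}
For each $\zeta\in\HB$,
\[
\ordRes_\varphi(\zeta) \ \ge \ R+(d^2-d)\,\rho(\zeta_G,\zeta)-2dR .
\]
\end{lemma}

\begin{proof}
By continuity we may take $\zeta$ of type II, so that it lies on a path
$[\zeta_G,x]$ with $x\in\PP^1(K)$. The group $\GL_2(\cO)$ fixes $\zeta_G$,
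preserves $R$, and is transitive on $\PP^1(K)$. By (\ref{Equivariance}) we may
therefore assume $\zeta=\zeta_{D(0,r)}$, with $r\le1$ and
$\rho(\zeta_G,\zeta)=-\log r$. The Sylvester matrix has entries in $\cO$, and
its last column consists of $f(0)$, $g(0)$ and zeros. Hence
\[
\max\big(|f|_\zeta,\ r|g|_\zeta\big) \ \ge \ r\max\big(|f(0)|,|g(0)|\big)
  \ \ge \ r\,|\Res(F,G)| .
\]
Insert this in (\ref{Disc}), with $b=0$.
\end{proof}

Call a term of a maximum \emph{active} at $\zeta$ if it attains the maximum
there. In each direction at $\zeta$, the slope of the maximum is the largest of
the slopes of the active terms.

\begin{proof}[Proof of Theorem \ref{MainThm}]
(A) Use Proposition \ref{FormulaProp} on $\HB$, and assign the value $\infty$
on $\PP^1(K)$. As $\zeta\in\HB$ tends to a type I point,
$\rho(\zeta_G,\zeta)\to\infty$, so Lemma \ref{GrowthLemma} gives continuity
there. Uniqueness and nonnegativity hold because type II points are dense.

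\smallskip
(B) By (\ref{TwoSums}) and Lemma \ref{BusemannLemma}, $\ordRes_\varphi$ is the
maximum of two functions which are convex and piecewise affine along every
path.

\smallskip
(C) Put $\Gamma=\Gamma_{\Fix,\varphi^{-1}(a)}$. At a point
$\zeta\in\HB\setminus\Gamma$, all of $\Gamma$ lies in one direction. By
(\ref{Slope}), the first term of (\ref{MaxFormula}) has slope $-(d+1)$ in that
direction, and the second has slope at most $-d+1$. Both are negative, so
$\ordRes_\varphi$ strictly decreases along the path from $\zeta$ to $\Gamma$.
As $\Gamma$ is compact, $\ordRes_\varphi$ attains a minimum, and does so only
on $\Gamma\cap\HB$.

\smallskip
(D) By (A), (B) and (C), $M=\MinRes(\varphi)$ is a closed subtree of the finite
tree $\Gamma$, lying in $\HB$. Suppose $M$ extends from $\zeta\in M$ in the
direction $\vv$, so that $\ordRes_\varphi$ has slope $0$ in that direction.
The lists $\Fix$ and $\Lambda$ in (\ref{TwoSums}) have $d+1$ and $d-1$ members.
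If $d$ is even, all their slopes (\ref{Slope}) are odd; so no such $\vv$
exists, and $M$ is a point. For any $d$, fix a list $S\in\{\Fix,\Lambda\}$
whose term is active at $\zeta$. Then $B_S$ has slope at most $0$ in the
direction $\vv$, which means that $\vv$ contains at least half of $S$. Since
$S$ is nonempty, at most two directions can do so. Thus $M$ has no branch
points, and is a point or a segment.

Each point of $\Gamma\cap\HB$ is of type II or III. Suppose
$\zeta_{D(b,r)}\in M$ is of type III. At $\zeta_{D(b,s)}$, the maximum in
(\ref{Closed}) has the form $\max_{0\le k\le d+1}|c_k|s^k$, with $c_k\in K$
independent of $s$. The group $|K^\times|$ is divisible and does not contain
$r$, so no two nonzero terms are equal at $s=r$. Hence
$\ordRes_\varphi(\zeta_{D(b,s)})$ is affine in $\log s$ near $s=r$. Being
minimal at $s=r$, it is constant nearby. So $M$ is a segment with
$\zeta_{D(b,r)}$ in its interior, and (D) follows.

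\smallskip
(E) If $\zeta\in M$ then
$\ordRes_\varphi(\zeta)\le\ordRes_\varphi(\zeta_G)=R$, and Lemma
\ref{GrowthLemma} gives $(d^2-d)\,\rho(\zeta_G,\zeta)\le2dR$.

\smallskip
(F) By (D), $M$ contains a type II point, and by (\ref{Equivariance}) we may
assume it is $\zeta_G$. If the minimum is $0$ then $R=0$, and (E) gives
$M=\{\zeta_G\}$.
\end{proof}

\noindent{\bf Remark.} The proof also yields the supplements stated after
(\cite{Ru1}, Theorem 0.1). By (\ref{TwoSums}) and (\ref{Slope}), every slope of
$\ordRes_\varphi$ is $d(d+1-2j)$ for an integer $0\le j\le d+1$. By the
argument for type III points in (D), the slope changes only at type II points.

\begin{proof}[Proof of Theorem \ref{SharpThm}]
By Theorem \ref{MainThm}(D) it suffices to treat a type II point
$\zeta\in\MinRes(\varphi)$. As in Lemma \ref{GrowthLemma}, we may assume
$\zeta=\zeta_{D(0,r)}$ with $t=\rho(\zeta_G,\zeta)=-\log r\ge0$. Going from
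$\zeta$ to $\zeta_G$, the slopes of $\ordRes_\varphi$ are nonnegative by
convexity. When $d$ is even they are odd multiples of $d$, hence at least $d$.
For either parity,
\[
R-\ordRes_\varphi(\zeta) \ \ge \ d(2e+1-d)\,t .
\]
By (\ref{Disc}) with $b=0$, this says that $|f|_\zeta\le r^{e+1}$ and
$|g|_\zeta\le r^{e}$.

In the Sylvester matrix, give the row $z^if$ the weight $w=e+1+i$ and the row
$z^ig$ the weight $w=e+i$. A row of weight $w$ is a polynomial in $\cO[z]$ of
norm at most $r^w$ at $\zeta$. Writing $x^+=\max(x,0)$, its coefficient of
$z^k$ therefore has valuation at least
\[
(w-k)^+\,t \ \ge \ \big((2e+1-k)^+-(2e+1-w)^+\big)\,t .
\]
Each term in the expansion of the determinant uses every row and every column
once. Since $e\le d-1$, it follows that
\begin{align*}
R \ &\ge \ \Big(\sum_{k=0}^{2d-1}(2e+1-k)^+-\sum_{i=0}^{d-1}(e-i)^+
        -\sum_{i=0}^{d-1}(e+1-i)^+\Big)\,t \\
  &= \ \big((2e+1)(e+1)-(e+1)^2\big)\,t \ = \ e(e+1)\,t .
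\end{align*}
Example 2.1 below shows that equality occurs.
\end{proof}

\section{Examples}\label{ExampleSection}

\noindent{\bf Example 2.1.} Take any $K$ and any $d\ge2$. Put
$e=\lfloor d/2\rfloor$, choose $c\in K$ with $0<r=|c|<1$, and let
\[
\varphi(z) \ = \ \frac{f(z)}{g(z)} \ = \ \frac{z^{e+1}-c^{e+1}}{z^d+z^e} .
\]
The polynomial $g$ is monic of degree $d$. It has an $e$-fold root at $0$,
where $|f|=r^{e+1}$, and $d-e$ roots of absolute value $1$, where $|f|=1$. Up
to sign, $\Res(F,G)$ is the product of the values of $f$ at these roots, so
$R=e(e+1)\ord(c)$.

Let $\zeta=\zeta_{D(0,r)}$. Since $f-zg=-z^{d+1}-c^{e+1}$, we have
$|f-zg|_\zeta=r^{e+1}=r|g|_\zeta$. Thus both terms of (\ref{MaxFormula}), with
$a=\infty$, are active at $\zeta$. Each fixed point has absolute value
$r^{(e+1)/(d+1)}>r$, so it lies in the direction $\vv_\infty$ at $\zeta$ which
contains $\infty$. The first term therefore has slope $d+1$ in every other
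direction. The direction $\vv_\infty$ contains $d-e$ poles, so there the second
term has slope $d-2(d-e)+1=2e+1-d\ge0$. Hence $\ordRes_\varphi$ decreases in no
direction at $\zeta$, and by convexity $\zeta\in\MinRes(\varphi)$. Finally,
\[
\rho(\zeta_G,\zeta) \ = \ \ord(c) \ = \ \frac{R}{e(e+1)} .
\]
When $d$ is odd, (\ref{Closed}) gives $\ordRes_\varphi(\zeta)=R$, so
$\MinRes(\varphi)$ contains $[\zeta_G,\zeta]$. In particular, segments occur in
every odd degree $d\ge3$.

\medskip
\noindent{\bf Example 2.2.} Take $K=\mathbb{C}_2$ with $|2|=1/2$ and
$\ord(2)=1$, and let $\varphi(z)=(z^2-1)/(2z)$, as in (\cite{Ru1}, Example
2.2). Here $R=2$ and $f-zg=-(z-i)(z+i)$, where $i^2=-1$. At
$\zeta=\zeta_{D(i,1/2)}$, both entries of the maximum in (\ref{Closed}) equal
$1/4$, so $\ordRes_\varphi(\zeta)=2+6-8=0$. This recovers the point of good
reduction found by Rumely. Its distance from $\zeta_G$ is $1=R/2$, so this
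function is also extremal for Theorem \ref{SharpThm}.

\section{Discussion}\label{DiscussionSection}

{\bf Comparison with the original proof.} Formula (\ref{Transform}), the use of
affine maps to reach all type II points, and Lemma \ref{GrowthLemma} come from
(\cite{Ru1}). So does the idea of exchanging $f$ for the fixed point polynomial
by the ultrametric inequality: Rumely applies it to coefficients, at one point
of the tree, in proving (\cite{Ru1}, Proposition 1.7). What we add is to make
that exchange at all points at once, to factor the result, and to cancel the
term $-B_a$ by taking $a$ to be a fixed point.

This removes most of the original argument. Since (\ref{Closed}) is defined on
all of $\HB$, there is no need to extend along individual paths, glue the
extensions, and then treat type IV points (\cite{Ru1}, Lemma 1.2 and
Proposition 1.3). The count (\ref{Slope}) replaces the coefficient criteria for
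the sign of a slope, and the two case analyses built on them (\cite{Ru1},
Lemmas 1.4 and 1.5, and Proposition 1.7). We do not have to show beforehand
that the tree is nontrivial (\cite{Ru1}, Lemma 1.6). Finally, (F) is deduced
from (E), where the original proof appeals to a theorem of Favre and
Rivera-Letelier.

\medskip
{\bf Comparison with later work.} The closest precedent for Proposition
\ref{FormulaProp} is Okuyama's formula (\cite{Ok1}, Theorem 1 and Corollary 1),
and the plan of deducing Rumely's theorem from a global formula is his; see
also (\cite{Ok2}). His formula involves the image $\varphi(\zeta)$ and the
pullback under $\varphi$ of a point mass in $\HB$. The proof above never
applies $\varphi$ to a point of $\HB$, and uses no reductions, Laplacians or
measures.

The count in (D) is the classical argument locating the median of a finite set
in a tree. In (\cite{Ru2}), Rumely shows that $\MinRes(\varphi)$ is itself such
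a median, the barycenter of the crucial measure, and relates it to semistable
reduction. Gotou and Okuyama (\cite{GO}) extend the relation with semistability
to actions of reductive groups, using buildings. Those results go beyond
Theorem \ref{MainThm}, and we do not reprove them.

Fixed points and their preimages also govern Benedetto's criterion for
potential good reduction (\cite{Ben}). The sizes $d+1$ and $d-1$ of the lists
in (\ref{TwoSums}) are the degrees in the Clebsch--Gordan decomposition of
$(F,G)$ into its fixed point form and its divergence (see \cite{West}).
Inverting that decomposition requires division by $d+1$, whereas
(\ref{TwoSums}) holds in every residue characteristic.

\end{document}
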